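\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}[1]{\operatorname{\mathbf{P}}\left[#1\right]}
\newcommand{\E}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\tperc}{T_{\mathrm{perc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent}

\begin{document}

\title{Mobile Geometric Graphs:\\ A Short Proof of the Percolation Time Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the nodes of a supercritical Poisson point process in $\R^d$ perform independent Brownian motions, and join two nodes whenever they are within distance $r$. Peres, Sinclair, Sousi and Stauffer proved, by coupling and multi-scale analysis, that a target avoids the infinite component up to time $t$ with probability at most $\exp(-c\lambda t/\log^{3+6/d}t)$, where $\lambda$ is the intensity. We give a short proof that rests on one differential inequality in the intensity. It uses nothing about percolation beyond the definition of the critical point. It also improves the bound to $\exp(-c\lambda t/\log t)$ for $d=2$ and $\exp(-c\lambda t)$ for $d\geq 3$, and these exponents have the optimal order in $t$.
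\newline
MSC 2020 \emph{subject classifications.} Primary 82C43; Secondary 60G55, 60D05, 60K35.
\end{abstract}

\section{Introduction}

A supercritical random geometric graph has an infinite component, but with positive probability this component misses a given location. If the nodes move, an observer at that location can wait for the infinite component to arrive. The waiting time is called the \emph{percolation time}. Its tail is hard to estimate because membership of the infinite component depends on arbitrarily large regions, and the nodes in a large region take a long time to mix.

We show that no mixing estimate is needed. We first fix the notation, which is that of Peres, Sinclair, Sousi and Stauffer~\cite{PSSS}, and state the results. Earlier work is discussed in Section~\ref{sec:related}.

\topic{The Mobile Geometric Graph model}
Fix $d\geq2$ and $r>0$. The \emph{nodes} start from a Poisson point process $\Pi_0$ of intensity $\lambda$ on $\R^d$ and follow independent standard Brownian motions. Their positions at time $s$ form a point process $\Pi_s$ with the same law as $\Pi_0$. Two nodes are adjacent at time $s$ if they are then at distance at most $r$, and $C_\infty(s)$ is the set of nodes of $\Pi_s$ whose connected component is infinite. The critical intensity $\lc\in(0,\infty)$ is the value such that $C_\infty(0)$ is a.s.\ nonempty for $\lambda>\lc$ and a.s.\ empty for $\lambda<\lc$; see~\cite{MR}. We write $B(x,R)$ for the closed ball with center $x$ and radius $R$.

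\topic{Statement of results}
A target $u$ is at position $g(s)$ at time $s$, where $g$ is a continuous process independent of the nodes. For example, $u$ may stay at the origin or perform its own Brownian motion. We say that $u$ \emph{percolates} at time $s$ if $B(g(s),r)$ contains a node of $C_\infty(s)$, and we set
\[
\tperc=\inf\{s\geq0: u\text{ percolates at time }s\}.
\]
The following theorem is proved in Section~\ref{sec:percolation}.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\lambda_0>\lc$. There is a constant $c=c(d,r,\lambda_0)>0$ such that, for all $\lambda\geq\lambda_0$, all $t\geq2$ and every $g$ independent of the nodes,
\[
\pr{\tperc>t}\leq
\begin{cases}
\exp(-c\lambda t/\log t)&\text{for }d=2,\\
\exp(-c\lambda t)&\text{for }d\geq3.
\end{cases}
\]
\end{theorem}

Choosing $t_0\geq3$ with $c\log^3t_0\geq1$, we recover the main theorem of~\cite{PSSS} (Theorem~1.6 there), with the constant in the exponent equal to $1$.

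\begin{corollary}\label{cor:psss}
Let $d\geq2$ and $\lambda_0>\lc$. There is $t_0=t_0(d,r,\lambda_0)$ such that, for all $\lambda\geq\lambda_0$ and $t\geq t_0$,
\[
\pr{\tperc>t}\leq\exp\left(-\frac{\lambda t}{\log^{3+6/d}t}\right),
\]
both for a non-mobile target and for a target that performs an independent Brownian motion.
\end{corollary}

\begin{remark}
The statement in~\cite{PSSS}, where $r$ is also fixed, describes the constants as depending only on $d$. In the proof given there they depend in addition on the gap between $\lambda$ and $\lc$, through the requirement $(1-\epsilon)(1-\xi)\lambda>\lc$. Our parameter $\lambda_0$ records this dependence. It cannot be dropped: Appendix~\ref{app:constants} shows that for $d=2$ no single choice of constants works for all $\lambda>\lc$. That appendix plays no part in the proof of Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
The target cannot percolate before some node has come within distance $r$ of it. For a non-mobile or Brownian target, the detection estimates of~\cite[Theorem~3.5]{PSSS} therefore bound $\pr{\tperc>t}$ from below by $\exp(-O(t/\log t))$ for $d=2$ and by $\exp(-O(t))$ for $d\geq3$. So Theorem~\ref{thm:main} has the correct order in $t$ in every dimension.
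\end{remark}

The idea of the proof is to raise the intensity from $0$ to $\lambda$, adding each node together with its whole trajectory. For each integer time we track the expected further intensity needed to make $u$ percolate at that time. The influence of one new node on this quantity, integrated over the position of the node, is at most $1$, however large the region that matters. As a result, two different times interact only through the maximum of the heat kernel. The argument applies to arbitrary increasing events, and we state it in that form in Proposition~\ref{pro:avoid}.

\section{Motivation and related work}\label{sec:related}

In a mobile wireless network, the percolation time is the delay before a device can communicate with the bulk of the network. Its tail is the main input to the bound on the broadcast time in~\cite{PSSS}. The model itself is due to van den Berg, Meester and White~\cite{BMW}.

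The \emph{percolation time} was introduced by Sinclair and Stauffer~\cite{SS}, who obtained the tail bound $\exp(-ct^{d/(d+2)})$. They coupled a locally dense configuration, after it has moved for a while, with a fresh Poisson point process. The proof in~\cite{PSSS} combines this coupling with a density estimate over $O(\log t)$ scales and with the results of Penrose and Pisztora~\cite{PP} on supercritical crossing components. We use none of these three ingredients.

Stauffer~\cite{Stauffer} developed the \emph{multi-scale method} into a general space-time percolation theorem for local increasing events of sufficiently high probability; see also~\cite{GS}. His bounds have the form $\exp(-ct)$ for $d\geq3$ and $\exp(-ct/\log^Ct)$ for $d=2$. Recently Srinivasan, Dhara and Honnappa~\cite{SDH} bounded the percolation time on compact manifolds by a more direct argument, which creates independent trials by discarding the nodes seen in earlier trials. After rescaling time, their exponent has order $t^{1/3}$ for $d\geq3$ and $(t/\log t)^{1/3}$ for $d=2$.

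Our method has two main precedents. The use of \emph{thresholds} is modeled on Muirhead's decoupling inequality for Gaussian vectors~\cite{Muirhead}. There the level at which an increasing event starts to occur has a gradient of $\ell^1$ norm one, so the covariance of two such levels is controlled by the largest pointwise covariance. Lemma~\ref{lem:influence} is a Poisson counterpart of this observation. \emph{Interpolation in the intensity} is an established route to concentration inequalities for Poisson functionals; see Wu~\cite{Wu}, Gieringer and Last~\cite{GL} and~\cite[Chapter~20]{LP}. The bound that we obtain has the shape of Janson's inequality~\cite{Janson}, and the logarithm for $d=2$ comes from summing the heat kernel, as it does for detection in~\cite[Lemma~3.4]{PSSS}.

\section{Percolation time}\label{sec:percolation}

We state one proposition, deduce Theorem~\ref{thm:main} from it, and then prove the proposition in Section~\ref{sec:interpolation}. An event, that is, a measurable set of point configurations in $\R^d$, is \emph{increasing} if it is preserved by adding points. Let $\mathbf{P}_a$ be the law of a Poisson point process of intensity $a$ on $\R^d$.

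\begin{proposition}\label{pro:avoid}
Let $\lambda>0$, and let $A_0,\dots,A_{n-1}$ be increasing events that depend only on the points in a bounded Borel set $K\subset\R^d$. With indices ranging over $\{0,\dots,n-1\}$, put
\[
m=\sum_{j}\int_0^\lambda\mathbf{P}_a[A_j]\,da
\qquad\text{and}\qquad
V=\lambda n+\sum_{i\neq j}(2\pi|i-j|)^{-d/2}.
\]
Then
\[
\pr{\Pi_j\notin A_j\text{ for all }j}\leq\exp\left(-\frac{m^2}{2\lambda V}\right).
\]
\end{proposition}

The set $K$ does not appear in the bound, and this lets us treat the infinite component directly.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Our bound will not depend on $g$, so by conditioning we may assume that $g$ is deterministic. Let $n=\lfloor t\rfloor+1$, and let $q(\lambda)$ be the probability that $u$ percolates at none of the times $0,\dots,n-1$. Then $\pr{\tperc>t}\leq q(\lambda)$.

Let $\theta(a)$ be the $\mathbf{P}_a$-probability that $B(0,r)$ contains a node of an infinite component. Countably many translates of this ball cover $\R^d$, so $\theta(a)>0$ for $a>\lc$. Hence
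\[
\beta=\int_0^{\lambda_0}\theta(a)\,da>0.
\]

We first bound $q(\lambda_0)$. For $R>0$, let $A_j^R$ be the event that one can go from $g(j)$ to the outside of $B(g(j),R)$ by jumps of length at most $r$, each landing on a node. This event is increasing, depends only on the nodes in $B(g(j),R+r)$, and satisfies $\mathbf{P}_a[A_j^R]\geq\theta(a)$. Thus Proposition~\ref{pro:avoid} applies at intensity $\lambda_0$, with
\[
m\geq n\beta\qquad\text{and}\qquad V\leq n(\lambda_0+S),\qquad\text{where }S=\sum_{k=1}^{n-1}k^{-d/2}.
\]
If $u$ does not percolate at time $j$, then only finitely many nodes can be reached from $g(j)$, so $\Pi_j\notin A_j^R$ for all large $R$. Since $A_j^R$ decreases with $R$, we obtain
\[
q(\lambda_0)\leq\lim_{R\to\infty}\pr{\Pi_j\notin A_j^R\text{ for all }j}
\leq\exp\left(-\frac{\beta^2n}{2\lambda_0(\lambda_0+S)}\right).
\]

A system of intensity $\lambda\geq\lambda_0$ contains $\lfloor\lambda/\lambda_0\rfloor\geq\lambda/(2\lambda_0)$ independent systems of intensity $\lambda_0$. If $u$ percolates in one of them, then it percolates in the whole system. Therefore
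\[
\pr{\tperc>t}\leq q(\lambda_0)^{\lfloor\lambda/\lambda_0\rfloor}
\leq\exp\left(-\frac{\beta^2}{4\lambda_0^2}\cdot\frac{\lambda t}{\lambda_0+S}\right).
\]
The theorem follows, because $S\leq1+\log t$ for $d=2$ and $S\leq3$ for $d\geq3$.
\end{proof}

\subsection{Interpolation}\label{sec:interpolation}

It remains to prove Proposition~\ref{pro:avoid}.

\topic{Proof overview}
Suppose that nodes of intensity $a$ have been added, so that intensity $b=\lambda-a$ is still to come. We define a potential $H_b$ that measures how early in the remaining additions the events $A_j$ are expected to occur. It equals $m$ when $a=0$ and vanishes when $a=\lambda$. As long as none of the events has occurred, the potential has no drift as $a$ grows, and its variance accumulates at rate at most $V$. A fall from $m$ to $0$ is then a large deviation, which we bound with an exponential moment.

\topic{Full proof}
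Record each node by its \emph{trajectory} $w=(w_0,\dots,w_{n-1})\in(\R^d)^n$, the list of its positions at times $0,\dots,n-1$. Let $p_s(x)=(2\pi s)^{-d/2}e^{-\|x\|_2^2/(2s)}$. Only the trajectories that visit $K$ matter, and they form a Poisson point process with intensity measure $\lambda\mu$, where
\[
\mu(dw)=\ind(w_j\in K\text{ for some }j)\prod_{j=1}^{n-1}p_1(w_j-w_{j-1})\,dw.
\]
For measurable functions $\phi,\psi\geq0$ on $\R^d$ that vanish outside $K$, and for $i\neq j$, integrating out the other coordinates gives
\begin{align}
\int\phi(w_j)\,\mu(dw)&=\int\phi,\label{eq:one}\\
\int\phi(w_i)\psi(w_j)\,\mu(dw)&=\iint\phi(x)\,p_{|i-j|}(y-x)\,\psi(y)\,dx\,dy
\leq\frac{\int\phi\,\int\psi}{(2\pi|i-j|)^{d/2}}.\label{eq:two}
\end{align}
By~\eqref{eq:one}, the total mass of $\mu$ is at most $n\operatorname{vol}(K)<\infty$.

Let $\eta_a$ be a Poisson point process with intensity measure $a\mu$. For a finite collection $\omega$ of trajectories, write $\omega+\omega'$ for its union with another collection (counting multiplicities), and set $D_wf(\omega)=f(\omega+\{w\})-f(\omega)$. Our only tool is Russo's formula
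\begin{equation}\label{eq:russo}
\frac{d}{da}\E{f_a(\eta_a)}=\E{\partial_af_a(\eta_a)+\int D_wf_a(\eta_a)\,\mu(dw)}.
\end{equation}
It holds when $f_a$ is bounded and has a bounded derivative that is continuous in $a$; see Lemma~\ref{lem:russo}.

Let $I_j(\omega)$ be the indicator that the configuration $\{w_j:w\in\omega\}$ belongs to $A_j$. By~\eqref{eq:one} we have $\E{I_j(\eta_a)}=\mathbf{P}_a[A_j]$. Define
\[
N(\omega)=\sum_jI_j(\omega)\qquad\text{and}\qquad H_b(\omega)=\int_0^b\E{N(\omega+\eta_a)}\,da.
\]
Then $H_0=0$ and $H_\lambda(\emptyset)=m$, and the probability that we have to bound is $\pr{N(\eta_\lambda)=0}$.

\begin{lemma}\label{lem:influence}
For every $\omega$ and every $b\in[0,\lambda]$, we have $D_wH_b(\omega)\geq0$ for all $w$, and
\begin{align}
\int D_wH_b(\omega)\,\mu(dw)&=\partial_bH_b(\omega)-N(\omega),\label{eq:drift}\\
\int\big(D_wH_b(\omega)\big)^2\,\mu(dw)&\leq V.\label{eq:variance}
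\end{align}
\end{lemma}

\begin{proof}
Since $I_j$ sees only positions at time $j$, the quantity
\[
\phi_j(w_j)=\int_0^b\E{D_wI_j(\omega+\eta_a)}\,da
\]
depends on $w$ only through $w_j$. We have $D_wH_b(\omega)=\sum_j\phi_j(w_j)$. The function $\phi_j$ vanishes outside $K$, and $0\leq\phi_j\leq\lambda$ because $A_j$ is increasing. By~\eqref{eq:one} and~\eqref{eq:russo},
\begin{equation}\label{eq:key}
\int\phi_j=\int_0^b\frac{d}{da}\E{I_j(\omega+\eta_a)}\,da=\E{I_j(\omega+\eta_b)}-I_j(\omega)\leq1.
\end{equation}
Summing the equality in~\eqref{eq:key} over $j$ gives~\eqref{eq:drift}. For~\eqref{eq:variance}, expand the square of $\sum_j\phi_j(w_j)$ and integrate. By~\eqref{eq:one} and~\eqref{eq:key}, each diagonal term contributes $\int\phi_j^2\leq\lambda$. By~\eqref{eq:two} and~\eqref{eq:key}, the term with indices $i\neq j$ contributes at most $(2\pi|i-j|)^{-d/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:avoid}}]
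Let $\gamma=m/(\lambda V)$. For $a\in[0,\lambda]$ put
\[
f_a(\omega)=\ind(N(\omega)=0)\,e^{-\gamma H_{\lambda-a}(\omega)}
\qquad\text{and}\qquad z(a)=\E{f_a(\eta_a)}.
\]
Then $z(0)\leq e^{-\gamma m}$ and $z(\lambda)=\pr{N(\eta_\lambda)=0}$. Formula~\eqref{eq:russo} applies, since $0\leq f_a\leq1$ and $\partial_af_a$ is continuous in $a$ and bounded by $\gamma n$.

Write $h_w=D_wH_{\lambda-a}\geq0$. Because $f_a$ vanishes unless $N=0$, equation~\eqref{eq:drift} gives
\[
\partial_af_a=f_a\int\gamma h_w\,\mu(dw).
\]
Adding a trajectory cannot increase $\ind(N=0)$, so
\[
D_wf_a\leq f_a\,(e^{-\gamma h_w}-1).
\]
We insert these two relations into~\eqref{eq:russo}, and then use~\eqref{eq:variance} and the inequality $e^{-x}-1+x\leq x^2/2$ for $x\geq0$. This yields
\[
z'(a)\leq\E{f_a(\eta_a)\int\left(e^{-\gamma h_w(\eta_a)}-1+\gamma h_w(\eta_a)\right)\mu(dw)}\leq\frac{\gamma^2V}{2}\,z(a).
\]
Hence $z(\lambda)\leq\exp(-\gamma m+\gamma^2\lambda V/2)=\exp(-m^2/(2\lambda V))$.
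\end{proof}

\appendix

\section{Russo's formula}

The following is standard~\cite[Chapter~19]{LP}. We include the proof so that Section~\ref{sec:percolation} is self-contained.

\begin{lemma}\label{lem:russo}
Let $\mu$ be a finite measure and let $\eta_a$ be a Poisson point process with intensity measure $a\mu$. Suppose that $f_a(\omega)$ is measurable in $\omega$ and continuously differentiable in $a\in[0,\lambda]$, and that $f_a$ and $\partial_af_a$ are uniformly bounded. Then $\E{f_a(\eta_a)}$ is continuously differentiable in $a$ and~\eqref{eq:russo} holds.
\end{lemma}

\begin{proof}
If $M$ is the total mass of $\mu$, then
\[
\E{f_a(\eta_a)}=\sum_{k\geq0}e^{-aM}\cdot\frac{a^k}{k!}\cdot\int f_a(\{w^1,\dots,w^k\})\,\mu(dw^1)\cdots\mu(dw^k).
\]
This series and its termwise derivative converge uniformly on $[0,\lambda]$. Differentiating the three factors gives, in order, $-M\E{f_a(\eta_a)}$, $\E{\int f_a(\eta_a+\{w\})\,\mu(dw)}$ and $\E{\partial_af_a(\eta_a)}$.
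\end{proof}

\section{Dependence of the constants on the intensity}\label{app:constants}

The only purpose of this appendix is to justify the presence of $\lambda_0$ in Corollary~\ref{cor:psss}. For $d=2$ the power of the logarithm there is $6$, so the next result rules out constants that are uniform as $\lambda\downarrow\lc$. We do not address the corresponding question for $d\geq3$. Below, $c$ and $C$ are positive constants that depend only on $r$ and may change from line to line.

\begin{proposition}
Let $d=2$ and $g\equiv0$. If $t$ is large and $\lambda=\lc+\log^{-7}t$, then
\[
\pr{\tperc>t}\geq\tfrac12\exp(-Ct/\log^7t).
\]
\end{proposition}

We use three published results.
\begin{enumerate}[(i)]
\item There is $\alpha\in(0,1)$ such that, at intensity $\lc$ in the plane, the union of the discs of radius $r/2$ around the nodes joins the origin to distance $R$ with probability at most $CR^{-\alpha}$ \cite[Theorem~1.3]{ATT}. A fixed ball is covered by these discs with positive probability. So by the FKG inequality the bound persists, with another $C$, when the origin is replaced by $B(0,r+1)$.
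\item If an algorithm determines a $\{0,1\}$-valued function $f$ of finitely many independent coordinates by revealing them one at a time, then $\operatorname{Var}f\leq\sum_i\delta_i\operatorname{Inf}_i$. Here $\delta_i$ is the probability that coordinate $i$ is revealed, and $\operatorname{Inf}_i$ is the probability that resampling it changes $f$ (see~\cite{OSSS}, and~\cite{DRT} for this form).
\item For bounded $f$, the Poincar\'e inequality $\operatorname{Var}f(\eta_a)\leq a\E{\int(D_wf(\eta_a))^2\mu(dw)}$ holds in the setting of Lemma~\ref{lem:russo} \cite[Chapter~18]{LP}.
\end{enumerate}

\begin{proof}
Let $f$ be the indicator of the event $A_0^R$ from Section~\ref{sec:percolation}, and let $\theta_R(a)=\mathbf{P}_a[A_0^R]$. We first show, by the method of~\cite{DRT}, that for large $R$ and all $\epsilon\in(0,\lc)$,
\begin{equation}\label{eq:subcritical}
\theta_R(\lc-\epsilon)\leq\exp(-c\epsilon R^\alpha).
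\end{equation}
Let $0<a\leq\lc$, and take as coordinates the configurations in the unit lattice squares that meet $B(0,R+r)$. Given $s\in[0,R]$, reveal the squares within distance $r$ of the circle $\partial B(0,s)$. Then explore the components of the nodes within distance $r$ of this circle, revealing the squares within distance $r$ of each node reached. Every path that realizes $A_0^R$ contains one of the starting nodes, so this determines $f$.

By (i) and monotonicity in $a$, the square with center $x$ is revealed with probability at most $C(1+|\,\|x\|_2-s|)^{-\alpha}$. The average of this bound over $s\in[0,R]$ is at most $CR^{-\alpha}$. Next, $\operatorname{Inf}_i$ is twice the expected variance of $f$ given the other coordinates, and $(D_xf)^2=D_xf$. Thus (iii) and Russo's formula give $\sum_i\operatorname{Inf}_i\leq2a\theta_R'(a)$. Averaging (ii) over $s$, we get $\theta_R(1-\theta_R)\leq CR^{-\alpha}\theta_R'$ on $(0,\lc]$. For large $R$ we have $\theta_R\leq1/2$ on this interval by (i). Hence $(\log\theta_R)'\geq cR^\alpha$, and integrating gives~\eqref{eq:subcritical}.

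Now let $\epsilon=\log^{-7}t$, $R=\sqrt t$ and $\rho=t^{-1/4}$. Split the nodes into a red system of intensity $\lc-2\epsilon$ and an independent blue system of intensity $3\epsilon$. By Brownian scaling, the number of blue nodes that visit $B(0,3R)$ during $[0,2t]$ is Poisson with mean $C\epsilon t$. So with probability $e^{-C\epsilon t}$ there is no such node.

Cover $[0,2t]$ by $\lceil2t^2\rceil$ intervals of length $1/t$. For each interval consider the following two events.
\begin{enumerate}[(a)]
\item During the interval, some red node both visits $B(0,3R)$ and moves farther than $\rho$ from its position at the start of the interval.
\item At the start of the interval, jumps of length at most $r+2\rho$ onto red nodes lead from the origin to the outside of $B(0,2R-\rho)$.
\end{enumerate}
Let $Y$ be the maximal displacement of a Brownian motion in time $1/t$. The expected number of nodes as in (a) is at most $\lc\E{\pi(3R+Y)^2\ind(Y>\rho)}\leq e^{-c\sqrt t}$. For (b), shrink space by the factor $r/(r+2\rho)$. The red intensity becomes $(\lc-2\epsilon)(1+2\rho/r)^2\leq\lc-\epsilon$, and the radius $2R-\rho$ remains larger than $R$. So by~\eqref{eq:subcritical}, (b) has probability at most $\exp(-c\epsilon t^{\alpha/2})$. For large $t$, with probability at least $1/2$, neither event occurs in any interval.

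Suppose that this is the case, and that no blue node visits $B(0,3R)$ during $[0,2t]$. If $u$ percolated at some time in $[0,2t]$, we could follow a path from the origin up to its first node outside $B(0,2R)$. All nodes of this path lie in $B(0,3R)$ and are therefore red. Since (a) fails, their positions at the start of the current interval would realize (b), a contradiction. Hence $\pr{\tperc>t}\geq\frac12e^{-C\epsilon t}$.
\end{proof}

\end{document}
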